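\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Thms}{Theorems}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\def\C{\mathbb{C}}
\def\cpo{\mathbb{CP}^1}
\def\cp{\mathbb{CP}^2}
\def\cpb{\overline{\mathbb{CP}}{}^2}

\title{Unchained Pencils, Quadruple Points, and Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baykur, Hayano, and Monden constructed genus $g$ Lefschetz pencils on symplectic 4-manifolds $X_g'(i)$, for $g\geq 3$ and $0\leq i\leq g-1$, and Fuller proved that $X_g'(i)$ is diffeomorphic to the elliptic surface $E(g-i)$. We give a short proof of Fuller's theorem. Replacing the two singular points of one explicit curve in $\cpo\times\cpo$ produces a branch surface that is braided over both factors. On the double cover, one projection gives the blown up pencil and the other gives the elliptic fibration. No handle slides or band moves are needed, and the same construction covers both parities of $g$.
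\end{abstract}

\maketitle

\section{Introduction}

By work of Donaldson (\cite{Donaldson}) and Gompf (\cite{GS}), closed symplectic 4-manifolds can be described by factorizations of boundary multitwists into right-handed Dehn twists. It is usually difficult to recognize the manifold from the factorization. In \cite{BHM}, Baykur, Hayano, and Monden used a substitution called {\em unchaining} to write down genus $g$ Lefschetz pencils on a family of manifolds $X_g'(i)$. They showed that these are simply connected, with the Euler characteristic and signature of $E(g-i)$, and that $X'_g(g-1)$ is diffeomorphic to $E(1)$. Fuller then identified the entire family.

\begin{Thm}[\cite{Fuller}] \label{main}
For all $g\geq 3$ and $0\leq i\leq g-1$, the manifold $X_g'(i)$ is diffeomorphic to $E(g-i)$.
\end{Thm}

Among the consequences drawn in \cite{Fuller} are that the symplectic Calabi-Yau manifolds $X_g'(g-2)$ are standard K3 surfaces, and that for $n\geq 3$ the surface $E(n)$ carries Lefschetz pencils of all genera $g\geq n$.

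Fuller presents $X'_g(i)$ as a double cover of a rational surface and draws the branch set as a banded unlink diagram. He then transforms the diagram, by handle slides and an inductive sequence of band moves, until an elliptic fibration appears. Odd and even $g$ are treated separately. A sequel (\cite{Sequel}) extends the result to pencils on other hyperelliptic fibrations.

The proof given here never moves the branch set, because both fibrations are visible from the start. We begin with the curve
\begin{equation} \label{curve}
A:\qquad (2w-z)^4=z^{2g-2}(2z-w)^4
\end{equation}
in $\cpo\times\cpo$. Its monodromy over the $w$-line can be read off from a single Blaschke product. It consists of the $4g-4$ twists that all the genus $g$ factorizations have in common, together with two 4-strand braids at the singular points $(0,0)$ and $(\infty,\infty)$. We insert the remaining twists at these two points. There the curve is tangent to neither ruling, so the two projections nearly agree up to scale, and the new surface is braided over the $z$-line as well. Its degree over the $z$-line is four, which gives the elliptic fibration.

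Several ingredients come from earlier work. The description of hyperelliptic fibrations as double covers is due to Fuller (\cite{Hyperelliptic}) and Siebert and Tian (\cite{ST}). The idea of applying it to $X'_g(i)$, with unchaining realized by a blow up of the base, is from \cite{Fuller}. Braided surfaces go back to Rudolph (\cite{Rudolph}). It is classical that the two rulings of $\cpo\times\cpo$ induce two fibrations on $E(n)$ (see \cite{GS}). What is new is the use of the curve (\ref{curve}) and of a replacement that respects both projections. From \cite{BHM} we take only the definition of the manifolds.

As in \cite{Fuller}, the sections we blow down are found in the branched cover, and are not given as the exceptional spheres of the original base points. We use McDuff's theorem on minimal models to show that this makes no difference.

Section~\ref{sec:braided} introduces braided surfaces and the local replacement. Section~\ref{sec:Lefschetz} collects what we need about Lefschetz fibrations. Section~\ref{sec:proof} recalls the manifolds $X_g'(i)$, computes the monodromy of $A$, and proves Theorem~\ref{main}.

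\section{Braided Surfaces} \label{sec:braided}

Let $P=\cpo\times\cpo$, with coordinates $(z,w)$.

\begin{Def}
An immersed oriented surface $C\subset P$ is {\em braided over $w$} if it is embedded, and $w|_C$ is an orientation-preserving local diffeomorphism, away from finitely many {\em special points}. These must lie in distinct fibers of $w$, and near each of them $C$ must be a complex curve with either
\begin{itemize}
\item[(1)] a {\em tangency}: a smooth point at which $w|_C$ has a nondegenerate critical point; or
\item[(2)] a {\em quadruple point}: four smooth branches with distinct tangent lines, none of them tangent to the fiber.
\end{itemize}
The {\em degree} of $C$ over $w$ is the number of its points in a general fiber. Surfaces braided over $z$ are defined in the same way.
\end{Def}

Fix a reference fiber, marked by its intersection with $C$. A path in the base to a special value determines a {\em vanishing arc} joining two marked points in case (1), and a {\em vanishing disk} containing four marked points in case (2). The monodromy around the special value is the counterclockwise half twist about the arc, or the full twist of the disk. We compose mapping classes from right to left. Accordingly, the letters of a monodromy factorization are listed from left to right in the clockwise order in which their paths leave the base point.

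Let $\sigma_1,\sigma_2,\sigma_3$ be the standard generators of the braid group $B_4$, and let $T$ be the full twist. We write
\[
\rho=\sigma_1\sigma_2\sigma_3,\qquad \bar\rho=\sigma_3\sigma_2\sigma_1,\qquad\text{so that}\qquad \rho^4=\bar\rho^{\,4}=T \ \text{ in } B_4 .
\]
In a word, $T$ counts as a single letter and stands for a quadruple point.

\begin{Lem} \label{replace}
Put $y=z-2w$. Let $A$ be a reduced germ of a complex curve at the origin, of multiplicity four, whose only tangent line is $y=0$. For small $r>0$, let $V=\{|w|\leq r,\ |y|\leq r\}$, and let $\beta\in B_4$ be the braid traced by $A\cap V$ over the circle $|w|=r$. Let $W$ be a word in the letters $\sigma_1,\sigma_2,\sigma_3,T$ with product $\beta$. Then there is a surface $S\subset V$, equal to $A$ near $\partial V$, such that
\begin{itemize}
\item[(a)] $S$ is braided over $w$, with monodromy factorization $W$; and
\item[(b)] $S$ is braided over $z$, with one tangency for each letter $\sigma_j$ of $W$ and one quadruple point for each letter $T$.
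\end{itemize}
\end{Lem}

\begin{proof}
The four sheets of $A$ are given by Puiseux series $y(w)$ whose exponents all exceed $1$. So for small $r$ they satisfy
\begin{equation} \label{small}
|y(w)|\leq r/4,\qquad |y'(w)|\leq 1/4 \qquad (0<|w|\leq r).
\end{equation}

We first make the standard construction of a surface $S_0\subset\{|w|\leq r\}\times\C$ that is braided over $w$ with monodromy $W$ and equals $A$ over $|w|\geq r/2$. For each letter of $W$, choose a point $w_j$ with $|w_j|<r/2$ and a path to it from the base point, the paths being disjoint and in the correct order. Near $w_j$ take the curve $(y^2-w+w_j)(y-1)(y-2)=0$ for a half twist, and the curve $y^4=(w-w_j)^4$ for $T$. Along the path, move the four points so that the vanishing arc or disk becomes the prescribed one. The resulting map to the configuration space of four points in $\C$ extends smoothly over the rest of the disk, because the product of $W$ is $\beta$.

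Now we flatten $S_0$. For $0<\epsilon<1$, choose a smooth function $\phi(w)$ with values in $[\epsilon,1]$ that equals $\epsilon$ for $|w|\leq r/2$, equals $1$ near $|w|=r$, and has $\|d\phi\|\leq 3/r$. In the coordinates $(w,y)$, set
\[
S=\{(w,\phi(w)y) : (w,y)\in S_0\}.
\]
For small $\epsilon$ this lies in $V$. It satisfies (a), since rescaling the fibers does not change the monodromy, and the rescaling is holomorphic near the special points.

For (b), we examine the function $z=2w+\phi y$ on the abstract surface underlying $S_0$. Over $|w|\geq r/2$, the bounds (\ref{small}) give $\|d(\phi y)\|\leq 1<2$ on each sheet, so $z$ is an orientation-preserving local diffeomorphism there. Over the compact set $|w|\leq r/2$ we have $z=2w+\epsilon y$. For small $\epsilon$, this too is an orientation-preserving local diffeomorphism outside fixed small neighborhoods of the tangencies of $S_0$. In particular, the branches at the quadruple points are transverse to the fibers of $z$. In each of these neighborhoods there is a holomorphic coordinate $u$ with
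\[
z=2w_j+2u^2+\epsilon y(u),
\]
and by Rouch\'e's theorem this has exactly one critical point, which is nondegenerate. Finally, the special values of $z$ tend to the numbers $2w_j$ as $\epsilon\to0$, so they are distinct for small $\epsilon$.
\end{proof}

\section{Lefschetz Pencils and Fibrations} \label{sec:Lefschetz}

We refer to \cite{GS} for the basic theory. All Lefschetz fibrations below have base $S^2$, and $t_c$ denotes the right-handed Dehn twist about $c$. Blowing up the base points of a pencil gives a fibration in which the exceptional spheres are disjoint sections of square $-1$. We use the following standard results.

\begin{Thms} \
\begin{itemize}
\item[(A)] {\rm(\cite{Kas80}, \cite{Matsumoto})} Lefschetz fibrations of genus $g\geq2$ with Hurwitz equivalent monodromy factorizations are isomorphic.
\item[(B)] {\rm(\cite{Kas77}, \cite{Moishezon})} A genus one Lefschetz fibration with $12n>0$ critical points, all with nonseparating vanishing cycles, has total space diffeomorphic to $E(n)$.
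\item[(C)] {\rm(\cite{GS}, Theorem 10.2.18)} Given a nonempty finite set of sections of a Lefschetz fibration, the total space has a symplectic form for which all of them are symplectic.
\item[(D)] {\rm(\cite{McDuff92}, \cite{McDuff90})} Let $X$ be a closed connected symplectic 4-manifold. Either all minimal symplectic blow downs of $X$ are diffeomorphic as oriented manifolds, or each of them is $\cp$ or an $S^2$-bundle over a surface.
\end{itemize}
\end{Thms}

\begin{Lem} \label{sections}
Suppose $Y$ and $Y'$ are obtained from the same Lefschetz fibration by blowing down two collections of $k\geq 1$ disjoint sections of square $-1$. If $Y\cong E(n)$ with $n\geq 1$, then $Y'\cong E(n)$.
\end{Lem}

\begin{proof}
Both manifolds are simply connected, with Euler characteristic $12n$. By (C), they are symplectic blow downs of one symplectic manifold. Blowing down further, we get $Y\cong M\#a\cpb$ and $Y'\cong M'\#a'\cpb$, where $M$ and $M'$ are minimal blow downs of that manifold. If $M\cong M'$, then $a=a'$ and we are done. Otherwise, by (D), each of $M$ and $M'$ is $\cp$ or an $S^2$-bundle over $S^2$, so both $Y$ and $Y'$ are $\cp\#(12n-3)\cpb$.
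\end{proof}

{\bf Double covers with two fibrations.} The next lemma is the reason for wanting a surface that is braided in both directions.

\begin{Lem} \label{cover}
Let $C\subset P$ be a closed surface with $m$ quadruple points. Suppose that $C$ is braided over $w$ with degree $2g+2$, and braided over $z$ with degree $4$ and $12n>0$ tangencies. Then there is a genus $g$ Lefschetz fibration $X\to S^2$ such that
\begin{itemize}
\item[(a)] its vanishing cycles are obtained from the monodromy of $C$ over $w$ by lifting to the double cover of the reference fiber: each vanishing arc gives one curve, and the boundary of each vanishing disk gives two; and
\item[(b)] it has $2m$ disjoint sections of square $-1$ whose blow down is $E(n)$.
\end{itemize}
\end{Lem}

\begin{proof}
Blow up the quadruple points to get $\widetilde P$. The proper transform $\widetilde C$ is embedded. Its homology class is even, since both degrees and all the multiplicities are even. Let $X$ be the double cover of $\widetilde P$ branched along $\widetilde C$.

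Consider $w\colon X\to\cpo$, whose general fiber has genus $g$. Over a tangency, $X$ has the local form $\xi^2=w-u^2$. This is a Lefschetz critical point, whose vanishing cycle is the preimage of the vanishing arc. A quadruple point gives a fiber of $\widetilde P$ consisting of two spheres that meet in a node. The surface $\widetilde C$ misses the node and is transverse to both spheres, meeting the exceptional one in four points. So the node lifts to two Lefschetz critical points, whose vanishing cycles are the two lifts of the boundary of the vanishing disk. A small perturbation near these points puts them in distinct fibers. There are no other critical points, and (a) follows.

Next consider the line $z=\text{const}$ through a quadruple point. Its intersection number with $C$ is four, and the quadruple point accounts for all of this. As all intersections are positive, the line meets $C$ nowhere else. Its proper transform $L$ is therefore a sphere of square $-1$ disjoint from $\widetilde C$. It is also a section of $w$. Hence the $m$ spheres $L$ lift to $2m$ disjoint sections of square $-1$ in $X$. Let $Y$ be the result of blowing these down.

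Then $Y$ is a branched double cover of the manifold obtained from $\widetilde P$ by blowing down the spheres $L$. The map $z$ makes that manifold a $\cpo$-bundle. In it, the exceptional spheres of $\widetilde P$ have become ordinary fibers, each meeting $\widetilde C$ transversely in four points. So $z\colon Y\to\cpo$ is a genus one Lefschetz fibration whose only critical points are the $12n$ points over the tangencies. Its vanishing cycles are lifts of arcs between branch points, and so are nonseparating. By (B), $Y\cong E(n)$.
\end{proof}

\section{The proof of Theorem \ref{main}} \label{sec:proof}

Fix $g\geq3$ and $0\leq i\leq g-1$, and put
\[
N=2g+2,\qquad q=N-4,\qquad m=i+1,\qquad n=g-i .
\]
Thus $1\leq m\leq g$ and $2N-4m=4n$.

\subsection{The manifolds $X_g'(i)$ and $X_g(i)$}

Regard $\Sigma_g$ as the double cover of the Riemann sphere branched at points $p_1,\dots,p_N$, placed in clockwise order on the unit circle. The standard chain $c_1,\dots,c_{2g+1}$ consists of the lifts of the circular arcs from $p_j$ to $p_{j+1}$. The factorizations of \cite{BHM} also involve the curves
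\[
d_j=t_{c_{j-3}}^{-1}t_{c_{j-2}}^{-1}t_{c_{j-1}}^{-1}(c_j),\qquad
e_j=t_{c_{j-3}}t_{c_{j-2}}t_{c_{j-1}}(c_j)\qquad(4\leq j\leq 2g+1).
\]
Since $t_{c_j}$ covers a counterclockwise half twist, $d_j$ is the lift of the arc from $p_{j-3}$ to $p_{j+1}$ {\em inside} the unit circle, and $e_j$ is the lift of the arc with the same ends {\em outside} it. We write
\[
D_g=t_{d_4}t_{d_5}\cdots t_{d_{2g+1}},\qquad E_g=t_{e_{2g+1}}\cdots t_{e_5}t_{e_4},
\]
and use the same names for the underlying arcs and words in half twists.

Let $U$ be a disk neighborhood of the circular arc through $p_1,p_2,p_3,p_4$, and let $x,x'$ be the two lifts of $\partial U$. We identify $B_4$ with the braid group of $U$, so that $\sigma_j$ lifts to $t_{c_j}$ and $T$ lifts to $t_xt_{x'}$.

The pencil on $X_g'(i)$ is defined in Theorem 4.6 of \cite{BHM}. It has $2m$ base points, and blowing them up gives the Lefschetz fibration $X_g(i)\to S^2$ with monodromy factorization
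\begin{equation} \label{word}
\begin{cases}
D_gE_g\,t_x^{m}\,t_{x'}^{m}\,(t_{c_1}t_{c_2}t_{c_3})^{4n} & (g\text{ odd}),\\
D_gE_g\,t_x^{m}\,t_{x'}^{m}\,(t_{c_1}t_{c_2}t_{c_3})^{4n-2}(t_{c_3}t_{c_2}t_{c_1})^2 & (g\text{ even}).
\end{cases}
\end{equation}
This is all that we need to know about the pencil.

Since $m\leq g\leq2\lfloor N/4\rfloor$, we can write $m=k+l$ with $0\leq k,l\leq\lfloor N/4\rfloor$. Define words
\[
W_\infty=T^k\rho^{N-4k},\qquad
W_0=\begin{cases}T^l\rho^{N-4l}&(g\text{ odd}),\\ T^l\rho^{N-4l-2}\bar\rho^{\,2}&(g\text{ even}).\end{cases}
\]
Together they contain $m$ letters $T$ and $12n$ letters $\sigma_j$. We have $N\equiv0 \pmod 4$ for odd $g$ and $N\equiv2\pmod 4$ for even $g$. So in both cases the relation $\rho^4=\bar\rho^{\,4}=T$ gives
\begin{equation} \label{products}
W_0=\bar\rho^{\,N},\qquad W_\infty=\rho^N\qquad\text{in }B_4 .
\end{equation}
The curves $x$ and $x'$ are disjoint from each other and from $c_1,c_2,c_3$. After reordering twists about disjoint curves and permuting cyclically, (\ref{word}) therefore becomes the lift of
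\begin{equation} \label{split}
W_0\,D_g\,E_g\,W_\infty .
\end{equation}
The parity of $g$ plays no further role.

\subsection{A singular curve}

Let $A\subset P$ be the curve $(2w-z)^4=z^q(2z-w)^4$ of (\ref{curve}). It has degree $N$ over $w$ and degree $4$ over $z$. It is preserved by $(z,w)\mapsto(1/z,1/w)$ and by complex conjugation. At $(0,0)$ it has multiplicity four, and its only tangent line is $y=z-2w=0$.

\begin{Lem} \label{monodromy}
Away from $(0,0)$ and $(\infty,\infty)$, the curve $A$ is smooth, unbranched over $z$, and braided over $w$. For a suitable system of paths, its monodromy over $w$ is
\[
\bar\rho^{\,N}\cdot D_g\,E_g\cdot\rho^N .
\]
Here the first and last factors are the local braids at $(0,0)$ and $(\infty,\infty)$, and the paths identify both local fibers with $U$.
\end{Lem}

\begin{proof}
The lines $z=0$ and $z=\infty$ meet $A$ only at the two excluded points. For any other $z$, the function $(2w-z)/(2z-w)$ is a M\"obius transformation of $w$, and $A$ consists of the four distinct points at which its fourth power is $z^q$. So $A$ is smooth and unbranched over $z$ there.

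{\em The special fibers.} Over $w=0$ the equation is $z^4(1-16z^q)=0$. Thus the $q$ sheets that miss the origin are unbranched there, and by symmetry the situation over $w=\infty$ is the same. Over $w\neq0,\infty$ we use the fiber coordinate $v=w/z$, in which $A$ is
\[
h(v)=w^q,\qquad\text{where}\qquad h(v)=v^q\left(\frac{2v-1}{2-v}\right)^4 .
\]
The function $h$ is a Blaschke product of degree $N$. It preserves the unit disk, restricts to an orientation-preserving $N$-fold covering of the unit circle, and commutes with reflection in that circle. Its zeros and poles account for $2(q-1)+6=2N-4$ of its $2N-2$ critical points. By Rolle's theorem there is another, $v_0\in(0,1/2)$, and the last is $1/v_0$. Both are therefore nondegenerate.

Write $h(v_0)=\lambda^q$ with $0<\lambda<1$, and let $\zeta=\exp(2\pi\sqrt{-1}/q)$. Then $A$ has one tangency over each of the points $\lambda\zeta^j$ and $\lambda^{-1}\zeta^j$, for $0\leq j<q$, and has no other special points over $\C^*$.

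We take $w=1$ as base point. The marked points $h^{-1}(1)$ lie on the unit circle, and will be $p_1,\dots,p_N$. Let $\gamma_j$ be the path that follows the unit circle counterclockwise from $1$ to $\zeta^j$ and then runs radially to $\lambda\zeta^j$. Let $\gamma_*$ run from $1$ to $0$ just below the real axis, ending radially. When pushed apart, these paths leave $1$ in the clockwise order $\gamma_*,\gamma_0,\dots,\gamma_{q-1}$.

{\em The tangencies inside the unit circle.} The vanishing arc $\alpha$ of $\gamma_0$ is the union of the two lifts of $[\lambda^q,1]$ under $h$ that start at $v_0$. Since $v_0$ is a local maximum of $h$ on the real axis, these lifts are complex conjugates. They meet each other, and hence the real axis, only at $v_0$. So $\alpha$ cuts the closed unit disk into two pieces, separating $0$ from $1/2$. Let $\Omega$ be the piece containing $1/2$.

The function $h$ has four zeros in $\Omega$, counted with multiplicity, and is positive on $\alpha$. By the argument principle, $h$ wraps the circular part of $\partial\Omega$ four times around the unit circle. We may therefore number the marked points clockwise so that this part runs from $p_1$ to $p_5$. Then $\alpha=d_4$.

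Over the radius from $\zeta^j$ to $\lambda\zeta^j$ the picture in the $v$-plane is the same, since it depends only on $w^q$. As $w$ returns along the unit circle from $\zeta^j$ to $1$, the marked points stay on the unit circle and move $j$ places clockwise. So the vanishing arc of $\gamma_j$ is the inside arc from $p_{j+1}$ to $p_{j+5}$, which is $d_{j+4}$. The paths $\gamma_0,\dots,\gamma_{q-1}$ thus contribute $D_g$.

{\em The origin.} As $w$ follows $\gamma_*$, the point $w^q$ runs from $1$ to $0$ through the lower half of the unit disk. Four lifts of this path under $h$ end at $v=1/2$. They cannot cross $\alpha$, on which $h$ is real, so they form a star with four arms in $\Omega$. Near $p_5$, the map $h$ sends $\Omega$ to the upper half of the disk, so the arms start at $p_1,p_2,p_3,p_4$. A regular neighborhood of this star is isotopic to $U$.

As $w$ approaches $0$, the star shrinks to a small, nearly straight cross centered at $y=0$. Its tips are the four sheets of $A$ through the origin, which satisfy
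\[
y^4=z^q(2z-w)^4=(2^q3^4+o(1))\,w^N .
\]
So when $w$ circles $0$ once, the cross makes $N$ counterclockwise quarter turns. Its tips are numbered clockwise, so a counterclockwise quarter turn is the braid $\sigma_3\sigma_2\sigma_1=\bar\rho$. The local braid is therefore $\bar\rho^{\,N}$.

{\em Outside the unit circle.} The involution $(z,w)\mapsto(1/\bar z,1/\bar w)$ preserves $A$, and acts on both the base and the reference fiber by reflection in the unit circle. We use the reflections of the paths above, which follow them in reverse order. Reflection takes $d_j$ to $e_j$, so the tangencies contribute $E_g$. It also preserves $U$, inverts each $\sigma_j$, and reverses the direction of loops in the base. Hence the local braid at $(\infty,\infty)$ is $(\sigma_3^{-1}\sigma_2^{-1}\sigma_1^{-1})^{-N}=\rho^N$.
\end{proof}

\subsection{Completing the proof}

By (\ref{products}) and Lemma~\ref{monodromy}, we can apply Lemma~\ref{replace} to $A$ at $(0,0)$ with the word $W_0$. We can also apply it at $(\infty,\infty)$, in the coordinates $(1/z,1/w)$, with the word $W_\infty$. Let $C$ be the resulting closed surface. It has $m$ quadruple points.

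Over $w$, the surface $C$ is braided with degree $2g+2$ and monodromy (\ref{split}). Over $z$, it is braided with degree $4$. Since $A$ is unbranched over $z$ away from its singular points, the tangencies of $C$ over $z$ are just the $12n$ given by the letters $\sigma_j$ of $W_0$ and $W_\infty$.

Let $X\to S^2$ be the fibration that Lemma~\ref{cover} associates to $C$. Its monodromy is the lift of (\ref{split}), so by (A) it is isomorphic to $X_g(i)\to S^2$. By Lemma~\ref{cover}(b), this fibration has $2m$ disjoint sections of square $-1$ whose blow down is $E(n)$. The manifold $X_g'(i)$ is also obtained from it by blowing down $2m$ disjoint sections of square $-1$. Lemma~\ref{sections} now gives
\[
X_g'(i)\cong E(n)=E(g-i),
\]
which proves Theorem~\ref{main}. \qed

\end{document}
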